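\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\trl}{\vartriangleright}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
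\newcommand{\Ad}{\mathrm{Ad}}

\title{Braided Lie algebras of gauge transformations: \\ finite presentations and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study twist deformations of equivariant principal bundles over smooth affine varieties. We prove that the braided Lie algebra of equivariant derivations is always finitely presented over the complex numbers. For a semisimple structure group, the braided Lie algebra of infinitesimal gauge transformations has a finitely presented universal central extension, and is itself finitely presented only over curves. For the instanton and orthogonal bundles over $S^4_\theta$, the ten module generators of Aschieri, Landi and Pagani generate the gauge algebra under the bracket alone, while six weight vectors, and no fewer, generate it as a module.
\end{abstract}

\maketitle
\tableofcontents
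\parskip=.75ex

\section{Introduction}

The infinitesimal symmetries of a principal bundle are the invariant vector fields on its total space, and the vertical ones are the infinitesimal gauge transformations. Both form infinite dimensional Lie algebras. They are usually described as modules over the functions on the base, with finitely many generators whose brackets have functions as coefficients. Such a description does not tell whether finitely many elements and relations determine the Lie algebra itself.

For Hopf--Galois extensions with a triangular Hopf algebra of symmetries, Aschieri, Landi and Pagani defined the corresponding braided Lie algebras in \cite{ALP1}. In \cite{ALP2} they computed them for the instanton bundle and the orthogonal bundle over the sphere $S^4_\theta$. In each case they found ten generators of the gauge algebra as an $\O(S^4_\theta)$-module, their brackets, and the decomposition under $so(5)$. The frame bundles of the spheres $S^{2n}_\theta$ and the Atiyah sequences are treated in \cite{ALP3}, and Han \cite{Han} has related these Lie algebras to braided Hopf algebroids.

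In the present paper we pass from generators over the base algebra to generators and relations over $\C$, and from these examples to every twist of every equivariant principal bundle over a smooth affine variety $X$. After recalling the setting in \S\ref{sec:set}, we prove in \S\ref{sec:fp} that the universal central extensions of a large class of Lie--Rinehart algebras are finitely presented. The main results follow in \S\ref{sec:main}. The braided Lie algebra of equivariant derivations is always finitely presented (Theorem \ref{thm:der}). For a semisimple structure group, the braided gauge algebra is finitely generated and its universal central extension is finitely presented, while the gauge algebra itself is finitely presented if and only if $\dim X=1$ (Theorem \ref{thm:aut}). For homogeneous bundles we also give a criterion for a representation to generate the gauge algebra.

In \S\ref{sec:ex} we return to the two bundles of \cite{ALP2} (Theorem \ref{thm:S4}). We show that the ten generators found there generate the gauge algebras with no use of the module structure, and we determine the universal central extensions. The number of module generators drops from ten to six, which is optimal for weight vectors. The gauge algebra of the orthogonal bundle turns out to be a free module, and we give a basis.

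To our knowledge the finite presentation results are new also in the absence of a twist. For the trivial structure group they say that the Lie algebra of vector fields on any smooth affine variety is finitely presented. Its finite generation was proved recently by Bouaziz \cite{Bou}, and presentations for affine space are classical, see \cite{LP}. On the gauge side the closest result is that of Zelmanov and Zhang \cite{ZZ}: for $n\geq3$ and a finitely generated associative algebra $R$, the universal central extension of $sl_n(R)$ is finitely presented if and only if $R$ is. Our coefficients are commutative before twisting, but no matrix units or root grading are assumed, so that nontrivial $SU(2)$-bundles are covered. The second homology of the gauge algebra has the form found by Kassel \cite{Kas} for trivial bundles and by Janssens and Wockel \cite{JW} in the smooth category; see \cite{Sun} for forms obtained by Galois descent. We include a proof of the algebraic version that we need.

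\section{Braided Lie algebras of twisted bundles}\label{sec:set}

\subsection{Equivariant principal bundles}\label{sec:bundles}
We work over $\C$. Let $X$ be a smooth irreducible affine variety with $\dim X\geq1$. Let $P\to X$ be a principal bundle for a connected affine algebraic group $H$ with Lie algebra $\h$. Let $G$ be an affine algebraic group acting on $P$ and commuting with $H$. Then $B=\O(X)\subseteq A=\O(P)$ is a faithfully flat $\O(H)$-Hopf--Galois extension.

For a finite dimensional $H$-module $U$, the sections $\Gamma(U)=(A\ot U)^H$ of the associated bundle form a finitely generated projective $B$-module. The functor $\Gamma$ is exact and takes $\ot$ to $\ot_B$. The equivariant derivations $\fd=\Der(A)^H$ and the vertical ones $\fa\subseteq\fd$ fit in the Atiyah sequence of finitely generated projective $B$-modules
\begin{equation}\label{atiyah}
0\longrightarrow\fa\longrightarrow\fd\longrightarrow\Der(B)\longrightarrow0 .
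\end{equation}
Here $\fa\simeq\Gamma(\h)$ with the pointwise bracket. The sequence splits as a sequence of modules, so $P$ has a connection.

\subsection{Twisting}
The symmetry Hopf algebra $K$ is the dual of $\O(G)$, and its modules are the rational $G$-modules. As in \cite[\S2.1]{ALP3}, we allow twists in a completion of $K\ot K$ and use only locally finite modules. Thus a twist $\F$ is a Hopf $2$-cocycle on $\O(G)$, with inverse $\overline\F$. It acts on the tensor product of any two modules. The functor $U\mapsto U_\F$, the identity on vector spaces, is a symmetric monoidal equivalence onto the modules of the triangular Hopf algebra $(K_\F,\R)$, with $\R=\F_{21}\overline\F$. It replaces each product, action or bracket $m$ with $m\circ\overline\F$. The basic example is
\begin{equation}\label{theta}
\F=e^{\pi i\theta(H_1\ot H_2-H_2\ot H_1)},
\end{equation}
with $H_1,H_2$ the generators of a torus.

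A braided derivation of $A_\F$ is a locally finite element $u$ of $\Hom(A_\F,A_\F)$ with
\[
u(aa')=u(a)\,a'+(\R_\alpha\trl a)\,(\R^\alpha\trl u)(a') ,
\]
the products being those of $A_\F$. The $\O(H)$-colinear ones form a braided Lie algebra. Those which also vanish on $B_\F$ are the infinitesimal gauge transformations. By \cite[Thm.~2.3, Cor.~2.5, Prop.~2.6]{ALP2} there are isomorphisms of braided Lie algebras and $B_\F$-modules
\begin{equation}\label{D}
\fd_\F\simeq\Der^{\R}_{\mathcal M^{\O(H)}}(A_\F),\qquad \fa_\F\simeq\mathrm{aut}^{\R}_{B_\F}(A_\F),
\end{equation}
which we use as identifications. The completion causes no difficulty. Indeed, a module $U$ of such derivations amounts to a morphism $U\ot A\to A$ subject to identities in the product, the braiding and the coaction, and the equivalence preserves these identities.

One may also deform the structure group with a $2$-cocycle $\gamma$ on $\O(H)$, as is done for the orthogonal bundle. The product of $A_\F$ then becomes $a_{(0)}a'_{(0)}\,\bar\gamma(a_{(1)}\ot a'_{(1)})$. The $K$-action and the maps $\R^\alpha\trl u$ are colinear, so the Leibniz rule holds for one product exactly when it holds for the other. Multiplication by $B_\F$ is unchanged. Hence \eqref{D}, and all the results below, hold for these bundles too.

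\subsection{Presentations and central extensions}
We call a braided Lie algebra \emph{finitely generated} if a finite dimensional submodule generates it under the bracket. We call it \emph{finitely presented} if it is the quotient of the free braided Lie algebra on a finite dimensional module by the ideal generated by a finite dimensional submodule.

An ordinary perfect Lie algebra $\g$ has the universal central extension $\widehat\g=\Lambda^2\g/\delta\Lambda^3\g$, with $\delta$ the Chevalley--Eilenberg boundary. It is perfect, all its central extensions split, and the kernel of $\widehat\g\to\g$ is $H_2(\g)$, see \cite[\S7.9]{Wei}. By the Hopf formula, $H_2(\g)$ is finite dimensional when $\g$ is finitely presented.

\begin{lem}\label{lem:twist}
Let $\g$ be a Lie algebra in the category of rational $G$-modules.
\begin{enumerate}[(i)]
\item A $G$-submodule generates the same subalgebra in $\g$ and in $\g_\F$. The same holds for ideals, and for submodules of an equivariant $B$-module.
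\item $\g_\F$ is finitely generated, or finitely presented, if and only if the ordinary Lie algebra $\g$ is.
\item If $\g$ is perfect, $(\widehat\g)_\F$ is the universal central extension of $\g_\F$.
\end{enumerate}
\end{lem}
\begin{proof}
For submodules $U,U'$ the twist is bijective on $U\ot U'$, which gives (i). The equivalence preserves free Lie algebras, quotients and central extensions. Every finite set lies in a finite dimensional submodule, and a finitely presented Lie algebra is finitely presented on any finite generating set. This gives (ii). Finally, $\widehat\g$ is a rational $G$-module. Its map to an equivariant central extension is unique, hence equivariant. This gives (iii).
\end{proof}

\section{Finite presentation of universal central extensions}\label{sec:fp}

In this section $B$ is any commutative algebra with finitely many generators $t_1,\dots,t_r$. We take a Lie--Rinehart algebra $\g$ over $B$ which is finitely generated as a module. Thus elements $a\in\g$ act on $B$ as derivations, through a $B$-linear Lie algebra map called the anchor, and $[a,fb]=f[a,b]+a(f)b$.

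\begin{thm}\label{thm:uce}
Assume one of the following:
\begin{enumerate}[(a)]
\item the anchor is zero and $\g$ is perfect;
\item for each maximal ideal $\mathfrak m$ of $B$ there are $a\in\g$ and $f\in B$ with $a(f)\notin\mathfrak m$.
\end{enumerate}
Then $\g$ is perfect and $\widehat\g$ is a finitely presented complex Lie algebra.
\end{thm}

The idea is that an element of high degree is a sum of brackets of elements of about half that degree. Moreover, the Jacobi identity forces a bracket to depend polynomially on the way a monomial is shared between its two entries. Together these facts let us derive the relations of high degree from those of lower degree.

\subsection{An identity and a degree function}
On $\g\ot\g$ and $\g\ot\g\ot\g$, let $x_i,y_i,z_i$ denote multiplication by $t_i$ in the first, second and third factor. Let $I\subseteq B\ot B$ be the ideal generated by the $x_i-y_i$. The classical formula (used for instance in \cite{AR})
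\begin{equation}\label{mj}
m_j(a,b):=[t_ja,b]-[a,t_jb]=-a(t_j)b-b(t_j)a
\end{equation}
shows that $m_j$ is $B$-bilinear. Therefore the bracket vanishes on $I^2(\g\ot\g)$.

We call \emph{basic maps} the $B$-bilinear maps $m=[~,~]\circ p$, where $p=1$ in case (a), and $p$ is one of the $x_j-y_j$ in case (b). Their images span $\g$. This is clear in case (a). In case (b), choose $a$ and $j$ with $a(t_j)\notin\mathfrak m$. Then $m_j(a,a)$ and the $m_j(a,b)$ span $\g/\mathfrak m\g$, and Nakayama's lemma applies. In particular $\g$ is perfect.

For a bilinear map $\beta$ on $\g$ we set
\[
\partial\beta(a\ot b\ot e)=\beta([a,b],e)+\beta([b,e],a)+\beta([e,a],b).
\]
Given a basic map $m=[~,~]\circ p$ and indices $i_1,\dots,i_4$, let
\[
Q=p\,(x_{i_1}-z_{i_1})(x_{i_2}-z_{i_2})(y_{i_3}-z_{i_3})(y_{i_4}-z_{i_4}),\qquad D=\prod\nolimits_{k=1}^4(x_{i_k}-y_{i_k}).
\]
Then
\begin{equation}\label{local}
\partial\beta\big(Q\cdot(a'\ot a''\ot b)\big)=\beta\big(D\cdot(m(a',a'')\ot b)\big).
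\end{equation}
Indeed, the second and third terms of $\partial\beta$ drop out because the bracket vanishes on $I^2(\g\ot\g)$. In the first term one uses the $B$-bilinearity of $m$. Formula \eqref{local} is an algebraic form of the familiar locality of cocycles in Gelfand--Fuks theory \cite{Fuks}.

Fix a finite dimensional subspace $V$ with $\g=BV$. Let $\g_n$ be the span of the $t^\mu v$ with $v\in V$, $\mu\in\N^r$ and $|\mu|\leq n$. Let $\deg a$ be the least $n\in\N$ with $a\in\g_n$. With $\epsilon_i$ the unit multi-indices, for $u,v\in V$ we have
\begin{equation}\label{monom}
[t^\mu u,t^\nu v]=t^{\mu+\nu}[u,v]+\sum\nolimits_it^{\mu+\nu-\epsilon_i}\big(\nu_i\,u(t_i)v-\mu_i\,v(t_i)u\big).
\end{equation}
We choose an integer $c\geq1$ so large that the following hold.
\begin{enumerate}[(D1)]
\item All $[u,v]$ and $u(t_i)v$, with $u,v\in V$, lie in $\g_c$. Hence $\deg[a,b]\leq\deg a+\deg b+c$.
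\item Each $a\in\g$ is a sum of values $m(a',a'')$ of basic maps with $\deg a',\deg a''\leq\frac12\deg a+c-1$. Hence it is a sum of brackets of elements of degree at most $\frac12\deg a+c$.
\item The kernel $N$ of $\C[t]\ot V\to\g$ contains elements $\xi_1,\dots,\xi_l$ of degree at most $c$ such that each $\xi\in N$ is a linear combination of the $t^\mu\xi_j$ with $|\mu|\leq\deg\xi$.
\end{enumerate}
In (D3), $\C[t]$ is the polynomial ring in $r$ variables and the degree is the polynomial one. To get (D2), write a basis of $V$ as linear combinations of elements $t^\kappa m(u,v)$ with $u,v\in V$, and split each monomial $t^{\mu+\kappa}$ evenly between the two entries. To get (D3), take elements whose leading forms generate the module of leading forms of $N$.

By (D2) and induction on the degree, $\g_{2c}$ generates $\g$ as a Lie algebra.

\subsection{Polynomial functions of multi-indices}
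For $\lambda\in\N^r$ and $s\in\{2,3\}$, let $\Sigma_s(\lambda)$ be the set of $s$-tuples $(\mu^1,\dots,\mu^s)$ in $\N^r$ with sum $\lambda$. We call a tuple \emph{balanced} if $|\mu^j|\leq|\lambda|/s+5$ for all $j$. The functions below take values in any vector space. We write $\Delta^\kappa$ for iterated forward differences and $\binom\mu\kappa=\prod_i\binom{\mu_i}{\kappa_i}$. Note that $\Delta^{\kappa'}\binom\mu\kappa=\delta_{\kappa\kappa'}$ when $|\kappa'|\geq|\kappa|$.

\begin{lem}\label{lem:poly}
\begin{enumerate}[(i)]
\item A polynomial function of degree at most $4$ on $\Sigma_s(\lambda)$ which vanishes on balanced tuples is zero.
\item Let $f$ be defined on $\{0\leq\mu\leq\lambda:\ k_0\leq|\mu|\leq k_1\}$, for integers $k_1\geq k_0+4$. If all fourth differences of $f$ vanish where defined, then $f$ is the restriction of a polynomial of degree at most $3$.
\end{enumerate}
\end{lem}
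\begin{proof}
(i) Expand the function in the products $\prod_{j<s}\binom{\mu^j}{\kappa^j}$. Discard those with $\sum_j\kappa^j\not\leq\lambda$, which vanish on $\Sigma_s(\lambda)$. The coefficient of a remaining term of top degree is the corresponding iterated difference, at any point. Split $\lambda-\sum_j\kappa^j$ into $s$ parts of size at most $|\lambda|/s+1$, and take the difference at the point given by the first $s-1$ parts. Only balanced tuples occur, so the coefficient is zero.

(ii) The domain of $\Delta^\kappa f$ is $\{0\leq\mu\leq\lambda-\kappa:\ k_0\leq|\mu|\leq k_1-|\kappa|\}$. For $|\kappa|\leq3$ this set is empty or connected by steps $\pm\epsilon_i$. Indeed, one moves between levels by monotone steps. Within a level one moves by exchanges $\mu\mapsto\mu-\epsilon_i+\epsilon_j$, each of which passes through the level above or the level below, as available.

Suppose that the differences of order $k+1$ vanish, with $k\leq3$. Then each $\Delta^\kappa f$ with $|\kappa|=k$ is a constant $c_\kappa$. After subtracting $\sum_\kappa c_\kappa\binom\mu\kappa$, the differences of order $k$ vanish. We do this for $k=3,2,1,0$.
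\end{proof}

\subsection{Extension of partial morphisms}
Let $\fL$ be a Lie algebra and $\overline\fL$ its quotient by the centre. For two elements of $\overline\fL$, or of $\fL$, we write $\{\xi,\eta\}\in\fL$ for the bracket of any representatives. An \emph{$n$-morphism} is a linear map $\phi:\g_{n+c}\to\overline\fL$ such that
\begin{itemize}
\item $[\phi a,\phi b]=\phi[a,b]$ whenever $\deg a+\deg b\leq n$;
\item $\fL$ has a set of generators whose classes lie in $\phi(\g_{2c})$.
\end{itemize}
By the second condition, an element $\xi\in\overline\fL$ is determined by the brackets $\{\xi,\phi e\}$ with $e\in\g_{2c}$.

\begin{prop}\label{prop:ext}
Let $n\geq200c$. For each $n$-morphism $\phi$ there is an $(n+1)$-morphism $\psi$ which agrees with $\phi$ in degrees at most $0.9n$.
\end{prop}
\begin{proof}
All the estimates below use only $0.05n\geq10c\geq10$. Set $\beta(a,b)=\{\phi a,\phi b\}$ for $a,b\in\g_{n+c}$. The Jacobi identity of $\fL$ gives
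\begin{equation}\label{jac}
\partial\beta(a\ot b\ot e)=0\quad\text{if any two of $a,b,e$ have total degree at most $n$.}
\end{equation}

\emph{Step 1: fourth differences.} Let $\deg a,\deg b\leq0.9n$ and $\deg a+\deg b\leq1.2n$. We claim that $\beta(D\cdot(a\ot b))=0$ for every $D$ as in \eqref{local}. By antisymmetry we may assume $\deg b\leq\deg a$. Then $\frac12\deg a+\deg b\leq0.9n$. Write $a=\sum m(a',a'')$ as in (D2). In each term of $Q\cdot(a'\ot a''\ot b)$, any two entries have total degree at most $0.9n+2c+5\leq n$. The claim follows from \eqref{local} and \eqref{jac}.

\emph{Step 2: extension of $\beta$.} Let $u,v\in V$ and $|\lambda|\leq1.2n$. Consider $\beta(t^\mu u,t^\nu v)$ as a function on those $(\mu,\nu)\in\Sigma_2(\lambda)$ with $|\mu|,|\nu|\leq0.9n$. By Step 1 its fourth differences in $\mu$ vanish. By Lemma \ref{lem:poly} it extends uniquely to a polynomial function of degree at most $3$ on $\Sigma_2(\lambda)$. We denote the extension by $\tb(t^\mu\ot u,t^\nu\ot v)$.

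This defines a bilinear $\tb$ on pairs of elements of $\C[t]\ot V$ of total degree at most $1.2n$. For $|\lambda|\leq1.15n$, the function $\tb(t^\mu\xi_j,t^\nu\ot v)$ on $\Sigma_2(\lambda)$ is polynomial of degree at most $3$. On balanced pairs it is given by $\beta$, and so is zero. Hence it is zero everywhere, and the same holds with the entries exchanged.

By (D3), $\tb(a,b)$ is thus well defined for $a,b\in\g$ with $\deg a+\deg b\leq1.15n$. Within this range it is bilinear, and it equals $\beta(a,b)$ when both degrees are at most $0.9n$. Also, $\tb(t^\mu a,t^\nu b)$ is polynomial of degree at most $3$ on $\Sigma_2(\lambda)$ whenever $|\lambda|+\deg a+\deg b\leq1.15n$.

\emph{Step 3: the cocycle identity.} Let $u,v,w\in V$ and $|\lambda|\leq1.1n$. By \eqref{monom} and Step 2, the function $\partial\tb(t^\mu u\ot t^\nu v\ot t^\rho w)$ on $\Sigma_3(\lambda)$ is polynomial of degree at most $4$. In a balanced triple any two entries have total degree at most $0.8n$. There $\tb$ can be replaced by $\beta$, and the function vanishes by \eqref{jac}. By Lemma \ref{lem:poly}, $\partial\tb=0$ on all triples of total degree at most $1.1n$.

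Suppose now that $\deg a+\deg e$ and $\deg b+\deg e$ are at most $0.85n$, and that $\deg a+\deg b+\deg e\leq1.1n$. Then
\begin{equation}\label{key}
\{\beta(a,b),\phi e\}=\beta([a,e],b)+\beta(a,[b,e])=\tb([a,b],e).
\end{equation}
The first equality is the Jacobi identity of $\fL$, and the second is $\partial\tb=0$.

\emph{Step 4: the map $\psi$.} For $a\in\g_{n+1+c}$ write $a=\sum[a',a'']$ as in (D2). Let $\psi a\in\overline\fL$ be the class of $\sum\beta(a',a'')$. By \eqref{key},
\begin{equation}\label{char}
\{\psi a,\phi e\}=\tb(a,e)\qquad\text{for all }e\in\g_{2c}.
\end{equation}
These equations determine $\psi a$. So $\psi$ is well defined and linear, and it agrees with $\phi$ in degrees at most $0.9n$.

Let $\deg a+\deg b\leq n+1$, with $\deg b\leq\deg a$. Then $\psi b=\phi b$. Moreover $\deg a'+\deg b$ and $\deg a''+\deg b$ are at most $\frac34(n+1)+c\leq0.8n$. Hence \eqref{key} gives
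\[
\{\psi a,\psi b\}=\sum\big(\beta([a',b],a'')+\beta(a',[a'',b])\big).
\]
The right hand side has the form $\sum_k\beta(a_k,b_k)$ with $\sum_k[a_k,b_k]=[a,b]$. Each $a_k$ and $b_k$ has degree at most $0.8n+c$, and $\deg a_k+\deg b_k\leq n+1+3c$. We can therefore apply \eqref{key} to the triples $a_k,b_k,e$ with $e\in\g_{2c}$. This yields $\{[\psi a,\psi b],\phi e\}=\tb([a,b],e)$. Comparing with \eqref{char} we get $[\psi a,\psi b]=\psi[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uce}]
Let $\ff$ be the free Lie algebra on the vector space $\g_{2c}$. A linear lift $\g_{2c}\to\widehat\g$ induces a morphism $\ff\to\widehat\g$. Its image and the centre span $\widehat\g$. So the image contains $[\widehat\g,\widehat\g]=\widehat\g$.

Put $n=200c$. Choose a linear section $\sigma:\g_{n+c}\to\ff$ of $\ff\to\g$ which is the identity on $\g_{2c}$. For each $e$ in a basis of $\g_{2c}$, choose $w_e\in[\ff,\ff]$ with the same image as $e$ in $\widehat\g$. Let $\fL$ be the quotient of $\ff$ by the relations
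\begin{equation}\label{pres}
e=w_e,\qquad\big[[\sigma a,\sigma b]-\sigma[a,b],\,e\big]=0\quad(\deg a+\deg b\leq n),
\end{equation}
with $e$ in the chosen basis. These relations span a finite dimensional space, and they hold in $\widehat\g$. Thus $\fL$ is finitely presented and perfect, and it maps onto $\widehat\g$.

The section $\sigma$ induces an $n$-morphism with values in $\overline\fL$. Iterating Proposition \ref{prop:ext} gives a sequence of maps which stabilises on each $\g_k$. Its limit is a Lie algebra morphism $\g\to\overline\fL$. The composite $\fL\to\g\to\overline\fL$ is the canonical projection, since it is so on generators. Hence the kernel of $\fL\to\g$ is central. Then $\fL\to\widehat\g$ is a central extension, so it splits. As $\fL$ is perfect, it is an isomorphism.
\end{proof}

The presentation \eqref{pres} is given in terms of $c$ and a finite part of the multiplication table. We make no claim that it is minimal.

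\section{Equivariant derivations and gauge transformations}\label{sec:main}

We return to the setting of \S\ref{sec:bundles}, with $\F$ an arbitrary twist.

\subsection{The equivariant derivations}
By \eqref{atiyah}, $\fd$ satisfies condition (b) of Theorem \ref{thm:uce}. It remains to control the kernel of $\widehat\fd\to\fd$.

\begin{lem}\label{lem:coinv}
Let $M$ be a finitely generated $B$-module with an action of the Lie algebra $\fd$ such that $a\cdot(fm)=a(f)m+f(a\cdot m)$. Then $M/\fd M$ is finite dimensional.
\end{lem}
\begin{proof}
Let $M'$ be the largest $B$-submodule contained in $\fd M$. It is $\fd$-stable, because $M'+\fd M'$ is another such submodule. Consider the operators $m\mapsto a\cdot m$ for $a\in\fa$, and $m\mapsto(fa)\cdot m-a\cdot(fm)$ for $a\in\fd$, $f\in B$. They are $B$-linear with image in $\fd M$. So their images lie in $M'$.

It follows that on $\overline M=M/M'$ the rule $m\,\xi:=-a\cdot m$, with $a\in\fd$ any lift of $\xi\in\Der(B)$, is well defined. It satisfies
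\[
m(f\xi)=(fm)\xi,\qquad f(m\xi)=(fm)\xi+\xi(f)m,\qquad m[\xi,\eta]=(m\xi)\eta-(m\eta)\xi .
\]
Thus $\overline M$ is a right module over the differential operators on $X$. It is finitely generated over $B$, hence holonomic. Since $X$ is affine, $M/\fd M=\overline M/\overline M\,\Der(B)$ is the top cohomology of its direct image to a point. Direct images of holonomic modules have holonomic cohomology \cite[Thm.~3.2.3]{HTT}, and on a point this means finite dimension.
\end{proof}

\begin{thm}\label{thm:der}
The braided Lie algebra $\fd_\F$ of equivariant derivations of $A_\F$ is finitely presented.
\end{thm}
\begin{proof}
By Lemma \ref{lem:twist} and Theorem \ref{thm:uce} it is enough to show that $H_2(\fd)$ is finite dimensional. Let $M=\fd\ot\fd$ with the diagonal action of $\fd$, and let $M_0$ be the kernel of the bracket $M\to\fd$. Apply \eqref{local} to the projection $\beta:M\to\widehat\fd$, which has $\partial\beta=0$. We see that $\beta$ vanishes on $I^4M$. Hence $H_2(\fd)=\beta(M_0)$ is a quotient of $M_0/I^4M$ on which $\fd$ acts trivially.

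The ideal $I$ is the kernel of the product of $B$. So the subspaces $I^jM$ are $\fd$-stable, and each $I^jM/I^{j+1}M$ is a module as in Lemma \ref{lem:coinv}. By \eqref{mj}, the bracket induces a $B$-linear equivariant surjection $IM/I^2M\to\fd$. The filtration of $M_0/I^4M$ induced by the $I^jM$ therefore has the four quotients
\[
M/IM,\qquad\ker(IM/I^2M\to\fd),\qquad I^2M/I^3M,\qquad I^3M/I^4M .
\]
Each has finite dimensional coinvariants, by Lemma \ref{lem:coinv}. Taking coinvariants is right exact, so the same is true of $M_0/I^4M$.
\end{proof}

Taking $H$ trivial we obtain the following.

\begin{cor}
The Lie algebra of vector fields on a smooth irreducible affine variety is finitely presented, and so are all its twists.
\end{cor}

\subsection{The Lie algebra of gauge transformations}
Let $H$ be semisimple, with $\h=\h_1\oplus\dots\oplus\h_s$ the decomposition into simple ideals. Since $\Gamma$ is exact, $\fa=\bigoplus_i\Gamma(\h_i)$ is perfect. We write $\Omega^1$ for the K\"ahler differentials of $B$. The next result is the algebraic counterpart of the theorem of \cite{JW}.

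\begin{prop}\label{prop:H2}
There is an isomorphism of $G$-modules $H_2(\fa)\simeq(\Omega^1/dB)^{\oplus s}$.
\end{prop}
\begin{proof}
Second homology is additive on direct sums of perfect Lie algebras, so we may assume that $\h$ is simple. The Killing form gives $\kappa:\fa\ot_B\fa\to B$, and we set $\eta(a,b,e)=\kappa([a,b],e)$. A connection on $P$ gives a covariant derivative $\nabla$ on $\fa$ which preserves the bracket and $\kappa$. The map $\omega_\nabla(a,b)=\kappa(\nabla a,b)\in\Omega^1$ satisfies
\begin{equation}\label{nabla}
\omega_\nabla(a,b)+\omega_\nabla(b,a)=d\kappa(a,b),\qquad\partial\omega_\nabla=2\,d\eta .
\end{equation}
So it is a $2$-cocycle modulo $dB$, and it induces a map $H_2(\fa)\to\Omega^1/dB$. We construct the inverse of the transpose of this map.

Let $\omega$ be a scalar $2$-cocycle on $\fa$. For $f\in B$ put $\sigma_f(a,b)=\omega(fa,b)-\omega(a,fb)$, a symmetric form. Subtracting the cocycle identities for $(fa,b,e)$ and for $(a,b,fe)$ gives $\sigma_f([a,b],e)=\sigma_f(a,[b,e])$. For $g\in B$ we then have
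\[
\sigma_f(g[a,b],e)=\sigma_f(a,[gb,e])=\sigma_f(a,[b,ge])=\sigma_f([a,b],ge).
\]
Since $\fa$ is perfect, $\sigma_f$ is a functional on $\fa\ot_B\fa$.

The elements $[a,b]\ot e-a\ot[b,e]$ span the kernel of the Killing form in $\h\ot\h$. By exactness of $\Gamma$, we get $\sigma_f=\ell_f\circ\kappa$ for a unique functional $\ell_f$ on $B$. From $\sigma_{fg}(a,b)=\sigma_f(ga,b)+\sigma_g(a,fb)$ it follows that $\ell(g\,df):=\ell_f(g)$ is a well defined functional on $\Omega^1$.

The form $\omega_1=\omega-\ell\circ\omega_\nabla+\frac12\ell\circ d\kappa$ is antisymmetric and satisfies $\omega_1(fa,b)=\omega_1(a,fb)$. It is thus a functional on $\Lambda^2_B\fa$, and \eqref{nabla} gives $\partial\omega_1=-\frac12\ell\circ d\eta$. The invariant element $\zeta\in\Lambda^3\h$ with $\eta(\zeta)=1$ is a cycle. Evaluating on $f\zeta\in\Lambda^3_B\fa$ gives $\ell(df)=0$ for all $f$.

So $\partial\omega_1=0$. By Whitehead's lemma and exactness of $\Gamma$, the sequence $\Lambda_B^3\fa\to\Lambda^2_B\fa\to\fa$ is exact. Hence $\omega_1=\omega-\ell\circ\omega_\nabla$ is a coboundary.

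The assignment $\omega\mapsto\ell$ vanishes on coboundaries and sends $\ell\circ\omega_\nabla$ to $\ell$. It is therefore the required inverse. It does not involve $\nabla$, so the isomorphism is independent of the connection, and hence $G$-equivariant.
\end{proof}

\begin{thm}\label{thm:aut}
Let $H$ be semisimple, with $s\geq1$ simple factors. The braided Lie algebra $\fa_\F$ of infinitesimal gauge transformations of $B_\F\subseteq A_\F$ is finitely generated. It has a universal central extension
\[
0\longrightarrow(\Omega^1/dB)_\F^{\oplus s}\longrightarrow\widehat\fa_\F\longrightarrow\fa_\F\longrightarrow0 ,
\]
and $\widehat\fa_\F$ is finitely presented. The braided Lie algebra $\fa_\F$ is finitely presented if and only if $\dim X=1$.
\end{thm}
\begin{proof}
The first assertions follow from Theorem \ref{thm:uce}(a), Proposition \ref{prop:H2} and Lemma \ref{lem:twist}. They show that $\fa_\F$ is finitely presented exactly when $\Omega^1/dB$ is finite dimensional. For a curve this space is the first de Rham cohomology, which is finite dimensional. If $\dim X\geq2$, take algebraically independent $f,g\in B$. The forms $f^kdg$, $k\geq1$, have linearly independent differentials, so they are independent modulo $dB$.
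\end{proof}

\subsection{Homogeneous bundles}
Let $G_0$ be a compact connected Lie group and $L_0$ a proper closed subgroup. Let $\rho:L_0\to H_0$ be a morphism to a compact connected semisimple group. We denote complexifications by $G,L,H$, and take $P=G\times_LH$ over $X=G/L$.

Now $\fa$ consists of the regular maps $\xi:G\to\h$ with $\xi(gl)=\Ad\rho(l)^{-1}\xi(g)$. By Frobenius reciprocity, an irreducible $G$-module $U$ occurs in $\fa$ with multiplicity $\dim\Hom_L(U,\h)$.

Let $V$ be the complexification of a finite dimensional real $G_0$-module, and $\pi:V\to\h$ a real surjective $L$-module map. The sections
\[
W(v)(g)=\pi(g^{-1}v),\qquad v\in V,
\]
span each fibre, so they generate $\fa$ as a $B$-module. We write $\pi_i$ for the component of $\pi$ in $\h_i$. The following criterion is modelled on Kaplansky's Stone--Weierstrass theorem \cite{Kap}.

\begin{prop}\label{prop:gen}
Assume that the simple ideals $\h_i$ have the same dimension. Then $W(V)$ generates $\fa_\F$ as a braided Lie algebra if and only if the following holds: whenever $\pi_i\circ g=\tau\circ\pi_j$, with $g\in G_0$ and $\tau:\h_j\to\h_i$ a Lie algebra isomorphism, one has $i=j$ and $g\in L_0$.
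\end{prop}
\begin{proof}
By Lemma \ref{lem:twist} we can ignore the twist. Let $\fs$ be the subalgebra generated by $W(V)$. It is stable under $G$ and under complex conjugation. We regard $B^s$, which acts on $\fa=\bigoplus_i\Gamma(\h_i)$, as an algebra of functions on $Y=G_0/L_0\times\{1,\dots,s\}$.

Evaluation at a point $(gL_0,i)$ maps $\fs$ onto $\h_i$. By Goursat's lemma, evaluation at two points has as image either $\h_i\oplus\h_j$ or the graph of an isomorphism. The stated condition says that the second case never occurs for distinct points. It is necessary, because $B^s$ separates the points of $Y$.

Assume that it holds, and let $\mathcal C=\{f\in B^s:f\fs\subseteq\fs\}$. This is a unital subalgebra, stable under $G$ and conjugation. Fix distinct points $y,y'\in Y$. By Burnside's theorem, the associative algebra generated by $\mathrm{ad}(\fs)$ maps onto $\End(\h_i)\oplus\End(\h_j)$ under evaluation at $y,y'$.

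By \cite{For} there is a noncommutative polynomial without constant term whose values on matrices of size $\dim\h_i$ are scalar and not all zero. Evaluate it on elements of the above algebra which vanish at $y'$ and have suitable values at $y$. The result is multiplication by a function $f\in\mathcal C$ with $f(y)\neq0=f(y')$.

By the Stone--Weierstrass theorem, $\mathcal C$ is dense in the continuous functions on $Y$. The isotypic projections for $G_0$ are continuous, have finite rank and preserve $\mathcal C$. Hence $\mathcal C=B^s$, and $\fs\supseteq B\,W(V)=\fa$.
\end{proof}

\section{Principal bundles over noncommutative spheres}\label{sec:ex}

Let $E=\C^{n+1}$ have orthonormal basis $e_1,\dots,e_{n+1}$. We put $e=e_{n+1}$ and $E'=e^\perp$, and identify $\Lambda^2E$ with $so(n+1)$. The algebra $B=\O(S^n)$ is generated by the components of a vector $x=\sum_ix_ie_i$ with $x\cdot x=1$.

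\subsection{The orthogonal bundles}
For the bundle $SO(n+1)\to S^n$ the gauge algebra is the kernel $\fa^{\rm or}$ of the contraction $\iota_x$ on $B\ot\Lambda^2E$. Its fibre at $x$ is $\Lambda^2x^\perp$.

\begin{prop}\label{prop:orth}
For $n\geq3$ and any twist, the elements $\iota_x\omega$, with $\omega\in\Lambda^3E$, generate $\fa^{\rm or}_\F$ as a braided Lie algebra.
\end{prop}
\begin{proof}
We apply Proposition \ref{prop:gen} to $\pi=\iota_e:\Lambda^3E\to\Lambda^2E'=\h$. Here $\h$ is simple for $n\neq4$, and has two three dimensional ideals for $n=4$. The orthogonal complement of $\ker\pi_i$ is $e\wedge\h_i$. So $\pi_i\circ g=\tau\circ\pi_j$ implies $g(e\wedge\h_j)=e\wedge\h_i$.

Since $E'$ is irreducible and $n\geq3$, the vectors $w$ with $w\wedge e\wedge\h_i=0$ are the multiples of $e$. Thus $ge=\pm e$. If $ge=-e$, then $\tau=-\Ad g$ on $\h_j$, which does not preserve the bracket. Hence $g\in SO(n)$, and then $i=j$.
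\end{proof}

\subsection{The two bundles over $S^4_\theta$}
Let $n=4$ and $z=x_5$. The twist is \eqref{theta}, for the torus rotating the planes $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$. We write $\Lambda^2E'=\Lambda_+\oplus\Lambda_-$ for the self-dual and anti-self-dual parts. On $B\ot\Lambda^2E$ we define
\[
J(T)=*(x\wedge T),\qquad q_\pm=\tfrac12(J^2\pm J).
\]
The operator $J$ vanishes on $x\wedge E$ and is the Hodge star on $\Lambda^2x^\perp$. So $q_\pm$ are the projections onto the two ideals in $\fa^{\rm or}=\fa_+\oplus\fa_-$. The instanton bundle $S^7\to S^4$ is associated with the projection of $Spin(4)$ onto one $SU(2)$ factor. With a suitable orientation its gauge algebra is $\fa^{\rm in}=\fa_+$.

We recall that the $so(5)$-module of highest weight $(k,l)$ contains the $so(4)$-module of highest weight $(a,b)$ once if $k\geq a\geq l\geq|b|$, and otherwise not at all. As in \cite{ALP2}, we denote by $[d(2,k)]$ the module of highest weight $(k+1,1)$. The modules $\Lambda_\pm$ have highest weights $(1,\pm1)$. Frobenius reciprocity thus gives $\fa_\pm\simeq\bigoplus_{k\geq0}[d(2,k)]$, in agreement with \cite[Prop.~4.6, Prop.~4.12]{ALP2}.

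For each bundle, the ten generators $K_1,K_2,W_{\mathsf r}$ of \cite[Prop.~4.1, Prop.~4.10]{ALP2} span a copy of the adjoint representation. For the instanton bundle this is $q_+(\Lambda^2E)$, the only copy in $\fa_+$. For the orthogonal bundle the generators are linear in $x$, so they span $J(\Lambda^2E)$, the only copy in $E\ot\Lambda^2E$. The six generators $K_1,K_2,W_{\pm1\,\pm1}$, with independent signs, correspond to $\Lambda^2E'$.

\begin{thm}\label{thm:S4}
Let $\fa^{\rm in}_\theta$ and $\fa^{\rm or}_\theta$ be the braided gauge Lie algebras of $\O(S^4_\theta)\subset\O(S^7_\theta)$ and of $\O(S^4_\theta)\subset\O(SO_\theta(5,\mathbb R))$, for any real $\theta$.
\begin{enumerate}[(i)]
\item Each is generated, as a braided Lie algebra over $\C$, by its ten elements $K_1,K_2,W_{\mathsf r}$.
\item Neither is finitely presented. Their universal central extensions are finitely presented, with kernels given by one and two copies, respectively, of $\bigoplus_{k\geq0}[d(2,k)]$. The braided Lie algebras of equivariant derivations of both bundles are finitely presented.
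\item The $\O(S^4_\theta)$-module $\fa^{\rm or}_\theta$ is free of rank six. A basis consists of the elements
\begin{equation}\label{Phi}
\Phi(T)=q_+T+(z\pm2)\,q_-T,
\end{equation}
with $T$ running over a basis of weight vectors of $\Lambda_\pm$.
\item The $\O(S^4_\theta)$-module $\fa^{\rm in}_\theta$ is generated by the six elements $K_1,K_2,W_{\pm1\,\pm1}$. It is not generated by fewer than six weight vectors of the torus.
\end{enumerate}
\end{thm}
\begin{proof}
(i) For the orthogonal bundle this is Proposition \ref{prop:orth}, since $J(T)=\pm\iota_x(*T)$. For the instanton bundle we apply Proposition \ref{prop:gen} to the orthogonal projection $\pi:\Lambda^2E\to\Lambda_+$. If $\pi\circ g=\tau\circ\pi$, then $g$ preserves $\ker\pi$, and hence $\Lambda_+$. The common kernel of the matrices in $\Lambda_+$ is $\C e$, so $ge=\pm e$. If $ge=-e$, then $g$ reverses the orientation of $E'$ and exchanges $\Lambda_+$ with $\Lambda_-$. Hence $g\in Spin(4)$.

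(ii) The module $\Omega^1$ is induced from the $so(4)$-module of highest weight $(1,0)$. It is therefore the sum of the modules of highest weights $(k,0)$ and $(k,1)$ for $k\geq1$, each taken once. The former make up $dB\simeq B/\C$. So $\Omega^1/dB\simeq\bigoplus_{k\geq0}[d(2,k)]$, and Theorems \ref{thm:der} and \ref{thm:aut} apply.

(iii) Formula \eqref{Phi} defines an $SO(4)$-equivariant $B$-linear map $\Phi:B\ot\Lambda^2E'\to\fa^{\rm or}$. It is enough to show that $\Phi$ is bijective, since twisting preserves equivariant isomorphisms.

Each real point of the sphere is $SO(4)$-conjugate to one of the form $x=\sin\varphi\,e_4+\cos\varphi\,e_5$, where $z=\cos\varphi$. Put $f=\cos\varphi\,e_4-\sin\varphi\,e_5$, so that $e_1,e_2,e_3,f$ is an oriented orthonormal basis of $x^\perp$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, let
\[
T_\pm=e_i\wedge e_j\pm e_k\wedge e_4,\qquad T'_\pm=e_i\wedge e_j\pm e_k\wedge f .
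\]
The projection of $T_\pm$ onto $\Lambda^2x^\perp$ is
\[
e_i\wedge e_j\pm z\,e_k\wedge f=\tfrac{1\pm z}2\,T'_++\tfrac{1\mp z}2\,T'_- .
\]
In these orthogonal bases, all of whose vectors have the same length, $\Phi$ consists of three copies of the block
\[
\frac12\begin{pmatrix}1+z&1-z\\(z+2)(1-z)&(z-2)(1+z)\end{pmatrix}.
\]
Its determinant is $\frac14\big((z^3-3z-2)-(z^3-3z+2)\big)=-1$. So $\det(\Phi^t\Phi)=1$ at the real points, and hence identically. Thus $\Phi$ is injective on every fibre. Both modules are projective of rank six, so $\Phi$ is bijective.

(iv) Since $q_+\Phi(T)=q_+T$, part (iii) shows that $q_+(\Lambda^2E')$ generates $\fa_+$. By Lemma \ref{lem:twist} it generates the twisted module too, and the lower bound can be proved for $\theta=0$.

The points $\pm e$ are fixed by the torus, and there the fibres of $\fa_+$ are $\Lambda_\pm$. Their weights are $0,\pm(1,1)$ and $0,\pm(1,-1)$. So a generating set of weight vectors contains an element of each of these five weights. Suppose that it contains nothing else, and let $\xi$ be its element of weight zero.

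The quadric $Y=\{x_3=x_4=0\}$ in the complex sphere is fixed pointwise by the rotations of $\langle e_3,e_4\rangle$. At each point of $Y$, the invariant part of the fibre is the line spanned by $q_+(e_3\wedge e_4)$. The four generators other than $\xi$ have nonzero weight for these rotations. Hence $\xi=c_1\,q_+(e_3\wedge e_4)$ on $Y$, with $c_1$ a nowhere vanishing regular function. As $Y$ is homogeneous under the connected semisimple group $SO(3,\C)$, the function $c_1$ is constant.

In the same way $\xi=c_2\,q_+(e_1\wedge e_2)$ on $\{x_1=x_2=0\}$, with $c_2$ a nonzero constant. Both quadrics contain $\pm e$, where $q_+(e_3\wedge e_4)=\pm q_+(e_1\wedge e_2)$. This gives $c_2=c_1$ and $c_2=-c_1$, a contradiction.
\end{proof}

\begin{rem}
The operator $J$ also gives all the module relations among the ten generators. For the orthogonal bundle they form $\ker J$, which is generated by the five elements $x\wedge e_i$. For the instanton bundle they form $\ker q_+$. Since $1-q_+=(1-J)(1+\frac12J)$ and $q_+(1-J)=0$, this kernel is generated by the ten elements $T-JT$, with $T$ in a basis of $\Lambda^2E$. Both families appear in \cite[Lemma~4.4, \S4.2]{ALP2}, and we see that no others are needed. In contrast, by Theorem \ref{thm:S4}(ii), no finite set of relations suffices when the same ten elements are used as generators under the bracket.
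\end{rem}

\end{document}
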